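\documentclass[a4paper,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bff}{\bm{f}}
\newcommand{\be}{\bm{e}}
\newcommand{\gT}{\nabla^{\top}}
\newcommand{\nmin}{\nu_{\min}}
\newcommand{\nmax}{\nu_{\max}}
\newcommand{\nH}{\nu_{\mathrm H}}

\begin{document}
\begin{frontmatter}
\title{\textbf{Sharp viscosity-contrast thresholds for implicit-explicit incompressible flow schemes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study implicit-explicit (IMEX) schemes for the variable-viscosity Navier--Stokes equations in which the transposed velocity gradient is explicit. The known stability estimates for the generalised Laplacian scheme require a Lipschitz viscosity and grow exponentially with the squared Lipschitz constant. We determine exactly when both limitations can be removed. Let $\kappa$ be the ratio between the upper and lower bounds of the viscosity. The first-order scheme is stable for all time steps and all measurable viscosities, with no exponential factor, if $\kappa<3+2\sqrt2$, and this fails for every other $\kappa$. Above the threshold, the worst-case growth per step is exactly $(\kappa-1)/(2\sqrt\kappa)$, and the exponential factor is necessary even for smooth viscosities. The same threshold is obtained for a fractional-step variant, while the sharp threshold for BDF2 is $\kappa=2$. For arbitrary contrast, we show that uniform continuity in space, or in time, can replace the Lipschitz assumption.
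\end{abstract}
\end{frontmatter}

\section{Introduction}

The viscosity of a fluid may change with temperature, composition or shear rate, and it jumps across material interfaces. The viscous stress then contains a transposed velocity gradient that cannot be discarded and that couples the velocity components. If this term is evaluated at the previous time level, each component sees the same scalar transport operator. Since the explicit term has the same differential order as the implicit one, it is not clear what this simplification costs in stability.

Barrenechea, Castillo and Pacheco \cite{BCP} analysed the question for first-order schemes. Their main result concerns the generalised Laplacian (GL) scheme, whose explicit term is $\gT\bu_n\nabla\nu_n$. Without forcing, it has the form
\begin{equation}\label{target}
\|\bu_N\|^2+\sum_{n=1}^N\tau\|\sqrt{\nu_{n-1}}\,\nabla\bu_n\|^2\le M\big(\|\bu_0\|^2+\tau\nmin\|\nabla\bu_0\|^2\big),
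\end{equation}
where $\tau=T/N$ is arbitrary and $M$ contains the factor $\exp(2T\|\nabla\nu\|_\infty^2/\nmin)$. They left open the stability of the stress-divergence (SD) scheme with explicit viscosity, and they needed a time-step restriction for the fractional-step GL scheme. Espinoza-Contreras et al.~\cite{EBCP} later treated variable density, including a BDF2 scheme and a fractional-step GL scheme with no such restriction. Cisternas et al.~\cite{CPGC} analysed BDF2 schemes in GL and rotational form. These extensions also assume a Lipschitz viscosity and rely on Gronwall's lemma, and it is noted in \cite{CPGC} that the resulting growth has not been seen in computations. The Lipschitz assumption can be avoided by changing the scheme, either through square-root averages of the coefficient \cite{BCP,PS} or through a large constant implicit viscosity \cite{DS}.

One would like \eqref{target} to hold for the unchanged scheme with $M$ depending only on the bounds $\nmin$ and $\nmax$ of the viscosity, as happens for the differential problem. We prove that this is true if and only if
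\[
\kappa:=\frac{\nmax}{\nmin}<\kappa_*:=3+2\sqrt2\approx5.83 .
\]
Below the threshold, $M$ depends on $\kappa$ alone and the viscosity need only be measurable (Theorem~\ref{th:rough}). Above it, there is a single problem with no forcing for which $\|\nabla\bu_N\|$ diverges exponentially as the time step is refined, at the largest possible rate (Theorem~\ref{th:single}). For smooth viscosities the kinetic energy can grow like $\exp(cT\|\nabla\nu\|_\infty^2/\nmin)$, so the exponential factor in \cite{BCP} is not an artefact (Theorem~\ref{th:kinetic}). We also obtain the sharp thresholds for a fractional-step scheme and for BDF2. Finally, Theorem~\ref{th:general} extends the estimate of \cite{BCP} to large classes of non-Lipschitz viscosities of arbitrary contrast.

Several ideas come from the theory of composites \cite{Milton}. The upper bounds use the translation method, in which a null Lagrangian is subtracted before estimating pointwise. The lower bounds use a laminate whose two phases are interchanged at each step, in the spirit of Keller--Dykhne duality. Our analysis is semi-discrete in time.

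Section~\ref{sec:pre} contains the model and a pointwise inequality. Monolithic and fractional-step schemes are analysed in Sections~\ref{sec:mono} and~\ref{sec:frac}, and the lower bounds are proved in Section~\ref{sec:sharp}. Section~\ref{sec:summary} collects the results, Section~\ref{sec:discrete} comments on finite elements, and Section~\ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Model problem}
Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain and let $Q=\Omega\times(0,T]$. We consider
\[
\partial_t\bu+(\nabla\bu)\bu-\nabla\cdot(2\nu\nabla^{\mathrm s}\bu)+\nabla p=\bff,\qquad\nabla\cdot\bu=0\qquad\text{in }Q,
\]
with $\bu=\bm0$ on $\partial\Omega$ and initial velocity $\bu_0\in V:=\{\bv\in[H^1_0(\Omega)]^d:\nabla\cdot\bv=0\}$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$, and $\|\bff\|_{-1}$ for the norm dual to $\|\nabla\cdot\|$ on $[H^1_0(\Omega)]^d$.

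The time step is $\tau=T/N$, with $t_n=n\tau$, and $\bff_n\in[L^2(\Omega)]^d$. The viscosity used in the step from $t_n$ to $t_{n+1}$ is a measurable function $\nu_n$ such that
\begin{equation}\label{bounds}
0<\nmin\le\nu_n\le\nmax .
\end{equation}
It may be prescribed, as in $\nu_n=\nu(\cdot,t_n)$, or computed from earlier velocities through a rheological law.

\subsection{Forms of the explicit viscous term}
Integration by parts gives $(\gT\bv,\nabla\bw)=(\nabla\cdot\bv,\nabla\cdot\bw)$ on $[H^1_0(\Omega)]^d$. Replacing $\bw$ by $\ell\bw$, with $\ell\in W^{1,\infty}(\Omega)$, we obtain
\begin{equation}\label{null}
(\ell\,\gT\bv,\nabla\bw)=-(\gT\bv\nabla\ell,\bw)\qquad\text{for all }\bv\in V,\ \bw\in[H^1_0(\Omega)]^d .
\end{equation}
Given $\ell_n\in W^{1,\infty}(\Omega)$, we represent the explicit term by
\begin{equation}\label{form}
b_n(\bv,\bw):=\big((\nu_n-\ell_n)\gT\bv,\nabla\bw\big)-(\gT\bv\nabla\ell_n,\bw).
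\end{equation}
The choice $\ell_n=0$ gives the SD form, and $\ell_n=\nu_n$ gives the GL form when $\nu_n$ is Lipschitz. By \eqref{null}, $b_n(\bv,\bw)=(\nu_n\gT\bv,\nabla\bw)$ for $\bv\in V$, whatever $\ell_n$ is.

\subsection{Notation and a pointwise inequality}
We write $\delta\bu_{n+1}=\bu_{n+1}-\bu_n$ and $\mathbf c(\bv,\bw)=(\nabla\bw)\bv+\frac12(\nabla\cdot\bv)\bw$, so that $(\mathbf c(\bv,\bw),\bw)=0$ on $[H_0^1(\Omega)]^d$. We also set
\[
\bar\nu=\frac{\nmin+\nmax}2,\qquad q=\frac{\kappa-1}{\kappa+1},\qquad \nH=(1-q^2)\bar\nu,\qquad\rho=\frac q{\sqrt{1-q^2}}=\frac{\kappa-1}{2\sqrt\kappa}.
\]
Thus $\nH$ is the harmonic mean of the two bounds, and \eqref{bounds} means that $\nu_n=\bar\nu(1+\mu_n)$ with $|\mu_n|\le q$. Moreover, $\rho<1$ if and only if $\kappa<\kappa_*$.

\begin{lemma}[Pointwise inequality]\label{lem:point}
Let the real numbers $\nu,\ell,\theta,P$ satisfy $\theta\ge0$, $P\le2\nu$ and
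\begin{equation}\label{young}
(\nu-\ell)^2\le\theta(2\nu-P).
\end{equation}
Then, for all $X,Y\in\mathbb R^{d\times d}$,
\[
2\nu|Y|^2+2(\nu-\ell)X^\top\!:Y\ge P|Y|^2-\theta|X|^2 .
\]
If $\nmin\le\nu\le\nmax$, the hypotheses hold for $\ell=P=\nH$ and $\theta=\rho^2\nH$.
\end{lemma}
\begin{proof}
The first claim is Young's inequality. For the second, note that $\nH\le2\nmin$, $(1+\rho^2)\nH=\bar\nu$ and $\bar\nu\nH=\nmin\nmax$. Hence
\[
\rho^2\nH(2\nu-\nH)-(\nu-\nH)^2=\bar\nu(2\nu-\nH)-\nu^2=(\nu-\nmin)(\nmax-\nu)\ge0.\qedhere
\]
\end{proof}

\section{Monolithic schemes}\label{sec:mono}

After eliminating the pressure, the first-order scheme reads: find $\bu_{n+1}\in V$ such that
\begin{equation}\label{mono}
\frac1\tau(\delta\bu_{n+1},\bw)+(\mathbf c(\bu_n,\bu_{n+1}),\bw)+(\nu_n\nabla\bu_{n+1},\nabla\bw)+b_n(\bu_n,\bw)=(\bff_{n+1},\bw)
\end{equation}
for all $\bw\in V$. Each step is uniquely solvable by the Lax--Milgram lemma. Since $\bu_n\in V$, the solution does not depend on $\ell_n$. So \eqref{mono} is both the monolithic GL scheme of \cite{BCP} and the monolithic SD scheme left open there, and we may choose $\ell_n$ freely in the proofs. Testing with $2\tau\bu_{n+1}$ gives
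\begin{equation}\label{energy}
\|\bu_{n+1}\|^2-\|\bu_n\|^2+\|\delta\bu_{n+1}\|^2+2D_{n+1}+2\tau b_n(\bu_n,\bu_{n+1})=2\tau(\bff_{n+1},\bu_{n+1}),
\end{equation}
where $D_{n+1}:=\tau\|\sqrt{\nu_n}\,\nabla\bu_{n+1}\|^2$.

\subsection{Measurable viscosities}

\begin{theorem}[Stability without regularity]\label{th:rough}
Assume only \eqref{bounds}, and let $\tau>0$ be arbitrary.
\begin{enumerate}
\item[(a)] If $\kappa<3+2\sqrt2$, then $\nu_1^*:=(1-\rho^2)\nH$ is positive and the scheme \eqref{mono} satisfies
\[
\|\bu_N\|^2+\frac{\nu_1^*}2\sum_{n=1}^N\tau\|\nabla\bu_n\|^2\le\|\bu_0\|^2+\tau\rho^2\nH\|\nabla\bu_0\|^2+\frac2{\nu_1^*}\sum_{n=1}^N\tau\|\bff_n\|_{-1}^2 .
\]
\item[(b)] For any $\kappa$, if $\bff=\bm0$, then
\[
\|\bu_N\|^2+\tau\nH\|\nabla\bu_N\|^2\le\max\{1,\rho\}^{2N}\big(\|\bu_0\|^2+\tau\nH\|\nabla\bu_0\|^2\big).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\ell_n=\nH$ in \eqref{energy}, and apply Lemma~\ref{lem:point} with $X=\nabla\bu_n$ and $Y=\nabla\bu_{n+1}$:
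\[
\|\bu_{n+1}\|^2+\tau\nH\|\nabla\bu_{n+1}\|^2\le\|\bu_n\|^2+\tau\rho^2\nH\|\nabla\bu_n\|^2+2\tau(\bff_{n+1},\bu_{n+1}).
\]
This proves (b). For (a), insert $2(\bff,\bu)\le\frac12\nu_1^*\|\nabla\bu\|^2+2\|\bff\|_{-1}^2/\nu_1^*$ and sum over $n$.
\end{proof}

In particular, \eqref{target} holds for $\kappa<\kappa_*$ with $M$ depending only on $\kappa$.

\subsection{Viscosities of arbitrary contrast}
For larger contrasts, we let the two parameters of Lemma~\ref{lem:point} vary in space and time. Suppose that there are functions $\ell_n\in W^{1,\infty}(\Omega)$ and $0\le\theta_n\in L^\infty(\Omega)$, and constants $\gamma\in(0,1]$ and $\omega\ge0$, such that
\begin{equation}\label{H}
(\nu_n-\ell_n)^2\le\theta_n\big[2(1-\gamma)\nu_n-\theta_n\big],\qquad\theta_{n+1}\le\mathrm e^{\omega\tau}\theta_n\qquad\text{a.e.\ in }\Omega .
\end{equation}
Then Lemma~\ref{lem:point} applies with $P=2\gamma\nu_n+\theta_n$. We set $\theta_{-1}=\theta_0$ and $\Theta_n=\tau\|\sqrt{\theta_{n-1}}\,\nabla\bu_n\|^2$.

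\begin{theorem}[Stability for arbitrary contrast]\label{th:general}
Assume \eqref{H}, and suppose that $|\nabla\ell_n|^2\le\Lambda\nu_n$ for all $n$. Then, for all $\tau,\varepsilon>0$, the scheme \eqref{mono} satisfies
\[
\|\bu_N\|^2+\gamma\sum_{n=1}^ND_n\le\mathrm e^{\varepsilon+T\max\{\omega,\Lambda/\gamma\}}\Big[\|\bu_0\|^2+\Theta_0+\Big(\tau+\frac T\varepsilon\Big)\sum_{n=1}^N\tau\|\bff_n\|^2\Big].
\]
\end{theorem}
\begin{proof}
The left-hand side of \eqref{null} is symmetric on $V\times V$. Therefore
\[
2\tau(\gT\bu_n\nabla\ell_n,\bu_{n+1})=2\tau(\gT\bu_{n+1}\nabla\ell_n,\bu_n)\le\gamma D_{n+1}+\frac{\tau\Lambda}\gamma\|\bu_n\|^2 .
\]
Together with \eqref{energy} and Lemma~\ref{lem:point}, this yields
\begin{equation}\label{onestep}
\|\bu_{n+1}\|^2+\Theta_{n+1}+\gamma D_{n+1}+\|\delta\bu_{n+1}\|^2\le\Big(1+\frac{\tau\Lambda}\gamma\Big)\|\bu_n\|^2+\mathrm e^{\omega\tau}\Theta_n+2\tau(\bff_{n+1},\bu_{n+1}).
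\end{equation}
As in \cite{BCP}, the last term is at most
\[
\|\delta\bu_{n+1}\|^2+\frac{\varepsilon\tau}T\|\bu_n\|^2+\Big(\tau+\frac T\varepsilon\Big)\tau\|\bff_{n+1}\|^2 .
\]
With $a_n=\|\bu_n\|^2+\Theta_n$ and $\alpha=\varepsilon/T+\max\{\omega,\Lambda/\gamma\}$, we get
\[
a_{n+1}+\gamma D_{n+1}\le\mathrm e^{\alpha\tau}a_n+(\tau+T/\varepsilon)\tau\|\bff_{n+1}\|^2 ,
\]
and the result follows by induction.
\end{proof}

For a Lipschitz viscosity, take $\ell_n=\nu_n$, $\theta_n=0$, $\gamma=1$ and $\omega=0$. This recovers the main theorem of \cite{BCP}, with $2\|\nabla\nu\|_\infty^2/\nmin$ reduced to $\||\nabla\nu|^2/\nu\|_\infty$. The next result shows that much less regularity is needed.

\begin{corollary}[Non-Lipschitz viscosities]\label{cor}
Let $\nu_n=\nu(\cdot,t_n)$, where $\nmin\le\nu\le\nmax$ on $\bar Q$. Suppose that, for some $r>0$, one of the following holds:
\begin{enumerate}
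\item[(i)] $|\nu(\bx,t)-\nu(\by,t)|\le\nmin/2$ whenever $|\bx-\by|\le r$;
\item[(ii)] $|\nu(\bx,t)-\nu(\bx,s)|\le\nmin/2$ whenever $|t-s|\le r$;
\item[(iii)] there is $\kappa'\in[1,\kappa_*)$ such that $\nu(z)\le\kappa'\nu(z')$ whenever $z,z'\in\bar Q$ and $|z-z'|\le r$.
\end{enumerate}
Then Theorem~\ref{th:general} applies with $\gamma$, $\omega$, $\Lambda$ and $\theta_0$ independent of $\tau$.
\end{corollary}
\begin{proof}
Let $L=\nmax/r$.

(i) The function $\ell_n(\bx)=\inf_{\by}\{\nu_n(\by)+L|\bx-\by|\}$ is $L$-Lipschitz, and $0\le\nu_n-\ell_n\le\nmin/2$. So \eqref{H} holds with $\theta_n=\nmin/2$, $\gamma=1/2$ and $\omega=0$.

(ii) Let $\theta$ be the piecewise linear interpolant of $\nu$ in time on a fixed grid of size at most $r$. It is Lipschitz in time, takes values in $[\nmin,\nmax]$, and satisfies $|\theta-\nu|\le\nmin/2$. Set $\theta_n=\theta(\cdot,t_n)$. The first condition in \eqref{H} is equivalent to
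\[
(\nu_n-\theta_n)^2+2\gamma\nu_n\theta_n\le\ell_n(2\nu_n-\ell_n).
\]
For $\ell_n=\nmin$ and $\gamma=1/(4\kappa)$, the left-hand side is at most $\frac34\nmin\nu_n$ and the right-hand side is at least $\nmin\nu_n$.

(iii) The function $g(z)=\inf_{z'\in\bar Q}\{\nu(z')+L|z-z'|\}$ is $L$-Lipschitz, and $\nmin\le g\le\nu\le\kappa'g$. Let $\rho'<1$ be the value of $\rho$ for the contrast $\kappa'$, and set
\[
\ell=\frac{2\kappa'g}{1+\kappa'},\qquad\theta=\rho'^2\ell,\qquad\gamma=\frac{1-\rho'^2}{1+\kappa'} .
\]
Lemma~\ref{lem:point}, applied at each point with the bounds $g$ and $\kappa'g$, gives $(\nu-\ell)^2\le\theta(2\nu-\ell)$. Since $2\gamma\nu\le\ell-\theta$, condition \eqref{H} holds with $\omega=L/\nmin$.
\end{proof}

Cases (i) and (ii) include every viscosity that is uniformly continuous in space, or in time, with no condition on $\kappa$.

\begin{remark}\label{rem:small}
For Lipschitz $\nu_n$, identity \eqref{null} gives
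\[
D_{n+1}+\tau b_n(\bu_n,\bu_{n+1})=2\tau\|\sqrt{\nu_n}\,\nabla^{\mathrm s}\bu_{n+1}\|^2+\tau(\gT\bu_{n+1}\nabla\nu_n,\delta\bu_{n+1}).
\]
Since $2\|\nabla^{\mathrm s}\bv\|^2=\|\nabla\bv\|^2$ on $V$, it follows from \eqref{energy} with $\bff=\bm0$ that
\[
\|\bu_{n+1}\|^2+\tau\big(2\nmin-\tau\|\nabla\nu\|_\infty^2\big)\|\nabla\bu_{n+1}\|^2\le\|\bu_n\|^2 .
\]
So the kinetic energy can only grow if $\tau\|\nabla\nu\|_\infty^2>2\nmin$.
\end{remark}

\subsection{Second-order scheme}
Let $\bu_n^\star=2\bu_n-\bu_{n-1}$. Given $\bu_0,\bu_1\in V$, the BDF2 scheme seeks $\bu_{n+1}\in V$ such that
\begin{multline}\label{bdf2}
\frac1{2\tau}(3\bu_{n+1}-4\bu_n+\bu_{n-1},\bw)+(\mathbf c(\bu_n^\star,\bu_{n+1}),\bw)\\
+\big(\nu_n(\nabla\bu_{n+1}+\gT\bu_n^\star),\nabla\bw\big)=(\bff_{n+1},\bw)
\end{multline}
for all $\bw\in V$. Here $\nu_n$ stands for $\nu(\cdot,t_{n+1})$, or for any approximation of it that satisfies \eqref{bounds}. By \eqref{null}, this is the constant-density case of the second-order scheme in \cite{EBCP}.

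\begin{theorem}[Stability of BDF2 without regularity]\label{th:bdf2}
Assume \eqref{bounds} with $\kappa<2$, and set $\nu_2^*=2\nmin-\nmax$. Then, for every $\tau>0$ and $N\ge2$,
\begin{multline*}
\|\bu_N\|^2+\|\bu_N^\star\|^2+2\nu_2^*\sum_{n=2}^N\tau\|\nabla\bu_n\|^2\le\|\bu_1\|^2+\|\bu_1^\star\|^2\\
+3\tau(\nmax-\nmin)\big(\|\nabla\bu_0\|^2+\|\nabla\bu_1\|^2\big)+\frac2{\nu_2^*}\sum_{n=2}^N\tau\|\bff_n\|_{-1}^2 .
\end{multline*}
\end{theorem}
\begin{proof}
Let $G_n=\|\bu_n\|^2+\|\bu_n^\star\|^2$. Testing with $4\tau\bu_{n+1}$ and using the usual BDF2 identity gives
\[
G_{n+1}-G_n+4\tau I_n\le4\tau(\bff_{n+1},\bu_{n+1}),\qquad I_n:=\big(\nu_n(\nabla\bu_{n+1}+\gT\bu_n^\star),\nabla\bu_{n+1}\big).
\]
Put $\by_n^\pm=\bu_{n+1}\pm\bu_n^\star$, and let $\nabla^{\mathrm a}$ denote the skew-symmetric part of the gradient. By \eqref{null},
\[
I_n/\bar\nu=\|\nabla\bu_{n+1}\|^2+(\mu_n\nabla^{\mathrm s}\by_n^+,\nabla^{\mathrm s}\bu_{n+1})+(\mu_n\nabla^{\mathrm a}\by_n^-,\nabla^{\mathrm a}\bu_{n+1}).
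\]
On $V$ we have $\|\nabla^{\mathrm s}\bv\|=\|\nabla^{\mathrm a}\bv\|=\|\nabla\bv\|/\sqrt2$. The last two terms are therefore bounded in absolute value by
\[
\frac q2\|\nabla\bu_{n+1}\|\big(\|\nabla\by_n^+\|+\|\nabla\by_n^-\|\big)\le\frac{3q}2\|\nabla\bu_{n+1}\|^2+\frac q{24}\Big(3\|\nabla\by_n^+\|^2+\frac32\|\nabla\by_n^-\|^2\Big).
\]
For $\zeta=\mathrm e^{\mathrm i\vartheta}$,
\[
3|1+2\zeta-\zeta^2|^2+\tfrac32|1-\zeta|^4=36-6(1+\cos\vartheta)^2\le36 .
\]
Parseval's identity, applied to $(\nabla\bu_0,\dots,\nabla\bu_N)$ extended by zero, then gives
\[
\sum_{n=1}^{N-1}\Big(3\|\nabla\by_n^+\|^2+\frac32\|\nabla\by_n^-\|^2\Big)\le36\sum_{n=0}^N\|\nabla\bu_n\|^2 .
\]
Consequently,
\[
\sum_{n=1}^{N-1}I_n\ge\bar\nu(1-3q)\sum_{n=2}^N\|\nabla\bu_n\|^2-\frac{3q\bar\nu}2\big(\|\nabla\bu_0\|^2+\|\nabla\bu_1\|^2\big).
\]
Since $\bar\nu(1-3q)=\nu_2^*$, we conclude by using $4(\bff,\bu)\le2\nu_2^*\|\nabla\bu\|^2+2\|\bff\|_{-1}^2/\nu_2^*$.
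\end{proof}

The condition $\kappa<2$ means $q<1/3$. For time-independent viscosity, it corresponds to the constant $1/3$ in the classical theory of IMEX-BDF2 \cite{ACM}. The theorem shows that arbitrary variation in time does not lower it.

\section{Fractional-step schemes}\label{sec:frac}

We now use \eqref{form} in the incremental pressure-correction method \cite{GMS}. Set $\hat\bu_0=\bu_0$ and $p_0=0$. First find $\bu_{n+1}\in[H^1_0(\Omega)]^d$ such that, for all $\bw$ in that space,
\begin{multline}\label{frac}
\frac1\tau(\bu_{n+1}-\hat\bu_n,\bw)+(\mathbf c(\bu_n,\bu_{n+1}),\bw)+(\nu_n\nabla\bu_{n+1},\nabla\bw)\\
+b_n(\bu_n,\bw)+(\nabla p_n,\bw)=(\bff_{n+1},\bw).
\end{multline}
Then find $p_{n+1}\in H^1(\Omega)$, with zero mean, and $\hat\bu_{n+1}$ from
\begin{equation}\label{proj}
\hat\bu_{n+1}=\bu_{n+1}-\tau\nabla(p_{n+1}-p_n),\qquad(\hat\bu_{n+1},\nabla\varphi)=0\quad\text{for all }\varphi\in H^1(\Omega).
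\end{equation}
As $\bu_n$ is not solenoidal, the scheme now depends on $\ell_n$, although its matrices do not. The choice $\ell_n=\nu_n$ gives the fractional-step GL scheme of \cite{BCP}, and $\ell_n=0$ gives the scheme found there to be unstable in experiments. For rough viscosities we propose $\ell_n=\nH$. We measure the solution by
\[
K_n:=\|\hat\bu_n\|^2+\tau^2\|\nabla p_n\|^2 ,
\]
noting that $\|\bu_n\|^2\le2K_n+2K_{n-1}$.

\begin{theorem}[Stability of the fractional-step scheme]\label{th:frac}
Let $\tau>0$ be arbitrary.
\begin{enumerate}
\item[(a)] For $\ell_n=\nH$, both parts of Theorem~\ref{th:rough} hold for \eqref{frac}--\eqref{proj}, with $K_N$ in place of $\|\bu_N\|^2$.
\item[(b)] Assume \eqref{H} and $|\nabla\ell_n|^2\le\Lambda\nmin$, and set $D_0=\tau\nmin\|\nabla\bu_0\|^2$. Then, for all $\varepsilon>0$,
\[
K_N+\gamma\sum_{n=1}^ND_n\le\mathrm e^{\varepsilon+T\max\{\omega,2\Lambda/\gamma\}}\Big[\|\bu_0\|^2+\Theta_0+\gamma D_0+\Big(2\tau+\frac T\varepsilon\Big)\sum_{n=1}^N\tau\|\bff_n\|^2\Big].
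\]
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{proj}, $K_{n+1}=\|\bu_{n+1}+\tau\nabla p_n\|^2$. Put $\by=\bu_{n+1}-\hat\bu_n$. Testing \eqref{frac} with $2\tau\bu_{n+1}$ gives
\[
K_{n+1}-K_n+\|\by\|^2+2D_{n+1}+2\tau b_n(\bu_n,\bu_{n+1})=2\tau(\bff_{n+1},\bu_{n+1}).
\]
Lemma~\ref{lem:point} holds for arbitrary matrices, so (a) follows as in Theorem~\ref{th:rough}. For (b), write $\bu_{n+1}=\hat\bu_n+\by$ to get
\begin{align*}
2\tau(\gT\bu_n\nabla\ell_n,\bu_{n+1})&\le\gamma D_n+\frac{\tau\Lambda}\gamma K_n+2\tau\Lambda D_n+\frac12\|\by\|^2,\\
2\tau(\bff_{n+1},\bu_{n+1})&\le\frac{\varepsilon\tau}TK_n+\Big(2\tau+\frac T\varepsilon\Big)\tau\|\bff_{n+1}\|^2+\frac12\|\by\|^2 .
\end{align*}
Let $a_n=K_n+\Theta_n+\gamma D_n$ and $\alpha=\varepsilon/T+\max\{\omega,2\Lambda/\gamma\}$. Lemma~\ref{lem:point} now gives
\[
a_{n+1}+\gamma D_{n+1}\le\mathrm e^{\alpha\tau}a_n+(2\tau+T/\varepsilon)\tau\|\bff_{n+1}\|^2,
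\]
and we conclude by induction.
\end{proof}

Part (b) applies in the three cases of Corollary~\ref{cor}. For $\ell_n=\nu_n$ it gives the unconditional stability of the GL scheme, which is known from \cite{EBCP}.

\section{Sharpness of the estimates}\label{sec:sharp}

In this section $\bff=\bm0$ and $\kappa>1$, and the fractional-step scheme is taken with $\ell_n=\nH$. All results concern the schemes with their convective terms.

\subsection{Two amplification mechanisms}
The first mechanism acts over two steps. A laminate turns a shear flow into a finely oscillating transverse shear. The same laminate, with its phases interchanged, turns it back into the original flow multiplied by $-\rho^2$.

\begin{lemma}[Alternating laminate]\label{lem:cycle}
For every open cube $U$ and every $\eta>0$, there are $\mu\in C_c^\infty(U)$ with $|\mu|\le q$, and solenoidal $\bv_0,\bv_1\in[C_c^\infty(U)]^d$ with $\|\nabla\bv_0\|=\|\nabla\bv_1\|=1$, with the following property. If $\bv_{n+2}=-\bv_n$ and $\mu_n=(-1)^n\mu$, then
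\begin{equation}\label{cycle}
\|\rho(1+\mu_n)\nabla\bv_{n+1}+\mu_n\gT\bv_n\|\le\eta\qquad\text{for all }n\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
It suffices to check $n=0,1$, and to achieve \eqref{cycle} and the normalisation up to $O(\eta)$. The statement is invariant under translation and under $\bv\mapsto r^{1-d/2}\bv(\cdot/r)$, $\mu\mapsto\mu(\cdot/r)$. So let $U=(-1,1)^d$. We write the proof for $d=3$; for $d=2$, omit the third coordinate.

Take $0\ne\psi_0\in C_c^\infty(U)$, let $\psi$ be a multiple of $\psi_0(x_1,mx_2,x_3)$, and set $\bv_0=(\partial_2\psi,-\partial_1\psi,0)$ and $g=\partial_2^2\psi$. Relative to $g$, all other entries of $\nabla\bv_0$ have norm $O(1/m)$. We can thus fix $m$ and the multiple so that
\[
\|\nabla\bv_0\|=1,\qquad\|\nabla\bv_0-g\,\be_1\otimes\be_2\|\le\eta .
\]

Let $\beta$ be $1$-periodic, equal to $q$ on a fraction $(1+q)/2$ of the period and to $-q$ on the rest. Let $\phi=-\beta/(\rho(1+\beta))$. Since $\beta^2=q^2=\rho^2(1-q^2)$, a direct computation gives
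\begin{equation}\label{phi}
\int_0^1\phi=0,\qquad\int_0^1\phi^2=1,\qquad\rho(1+\beta)\phi+\beta=0,\qquad\rho(1-\beta)+\beta\phi=0 .
\end{equation}
Mollify $\beta$ and $\phi$, keeping their names. Then $|\beta|\le q$ and the first identity still holds. The second holds up to $\eta$, and the last two hold up to $\eta$ in $L^2(0,1)$. Let $\Phi$ be periodic with $\Phi''=\phi$, and let $\xi\in C_c^\infty(U;[0,1])$ equal $1$ on the support of $\psi$. Define
\[
\mu=\xi\,\beta(kx_1),\qquad\chi=k^{-2}\Phi(kx_1)g,\qquad\bv_1=(-\partial_2\chi,\partial_1\chi,0).
\]
Then $\nabla\bv_1=\phi(kx_1)g\,\be_2\otimes\be_1+O(1/k)$. Up to errors $O(\eta)+O(1/k)$ in $L^2$, the fields in \eqref{cycle} for $n=0$ and $n=1$ are
\[
[\rho(1+\beta)\phi+\beta](kx_1)\,g\,\be_2\otimes\be_1\qquad\text{and}\qquad-[\rho(1-\beta)+\beta\phi](kx_1)\,g\,\be_1\otimes\be_2 .
\]
For any smooth $1$-periodic $h$, we have $\|h(kx_1)g\|\to\|h\|_{L^2(0,1)}\|g\|$ as $k\to\infty$. The claim follows from \eqref{phi} for large $k$.
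\end{proof}

The second mechanism is stationary. It is a Rankine vortex whose core is the less viscous phase.

\begin{lemma}[Vortex]\label{lem:vortex}
For every open cube $U$ and every $\eta>0$, there are $\mu\in C_c^\infty(U)$ with $|\mu|\le q$, and a solenoidal $\bv\in[C_c^\infty(U)]^d$ with $\|\nabla\bv\|=1$, such that
\[
\|q(1+\mu)\nabla\bv-(\mu+q^2)\gT\bv\|\le\eta .
\]
\end{lemma}
\begin{proof}
In $\mathbb R^2$, let $\bv=h(|\bx|)(-x_2,x_1)$ with $h(r)=\min\{1,r^{-2}\}$. Let $\mu=-q$ in the unit disc and $\mu=q$ outside it. The gradient $\nabla\bv\in L^2(\mathbb R^2)$ is skew-symmetric inside the disc and symmetric outside, so the field in the statement vanishes. Smoothing and truncating $h$ keeps $\bv$ solenoidal and changes $\nabla\bv$ arbitrarily little in $L^2$. Next, mollify $\mu$ and cut it off away from the support of $\bv$. For $d=3$, multiply $(\bv,0)$ by $\xi(x_3/k)$, where $0\ne\xi\in C_c^\infty(\mathbb R)$ and $k$ is large, and cut off $\mu$ in $x_3$ as well. Finally, normalise and rescale into $U$.
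\end{proof}

\subsection{Exact growth factors}
The three schemes can be written in a common form: $\bu_{n+1}\in W$ and, for all $\bw\in W$,
\begin{multline}\label{common}
\frac\alpha\tau(\bu_{n+1},\bw)+(\mathbf c(\bu_n^\star,\bu_{n+1}),\bw)+\big(\nu_n\nabla\bu_{n+1}+(\nu_n-\nH)\gT\bu_n^\star,\nabla\bw\big)\\
=(\mathcal G_n(\bu_0,\dots,\bu_n),\bw).
\end{multline}
Here $W$ is $V$ or $[H^1_0(\Omega)]^d$, $\alpha$ is $1$ or $3/2$, and $\bu_n^\star$ means $\bu_n$ for the first-order schemes. The map $\mathcal G_n$ is linear, bounded in $L^2$, and independent of the viscosity. For the fractional-step scheme, this is because $\tau\nabla(p_n-p_{n-1})$ is the $L^2$ projection of $\bu_n$ onto gradients.

\begin{lemma}[Superposition]\label{lem:super}
Fix $\tau$ and $N$. Let $\bu_n^j$ and $\bu_n$ solve \eqref{common} with viscosities $\nu_n^j$ and $\nu_n$ satisfying \eqref{bounds}. Suppose that $\nu_n^j\to\nu_n$ in measure as $j\to\infty$.
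\begin{enumerate}
\item[(a)] If $\bu_n^j\rightharpoonup\bu_n$ in $H^1$ for the starting values, then this holds for all $n\le N$.
\item[(b)] Let $\bz_n^j\rightharpoonup\bm0$ in $V$, and suppose that $\nabla\cdot[\nu_n^j(\nabla\bz_{n+1}^j+\gT\bz_n^{j\star})]\to\bm0$ in $H^{-1}$ at each step. If $\bu_n^j-\bu_n-\bz_n^j\to\bm0$ in $H^1$ for the starting values, then this holds for all $n\le N$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction on $n$.

(a) Testing with $\bu_{n+1}^j$ bounds this sequence in $H^1$. The embedding $H^1\subset L^4$ is compact, and $\nu_n^j\nabla\bw\to\nu_n\nabla\bw$ in $L^2$. So every weak limit point solves the limit equation, whose solution is unique.

(b) By (a), $\bw^j=\bu_{n+1}^j-\bu_{n+1}-\bz_{n+1}^j\in W$ tends to zero weakly in $H^1$ and strongly in $L^4$. Test the equation for $\bu_{n+1}^j$ with $\bw^j$. All non-viscous terms tend to zero, since they pair $\bw^j$ with sequences bounded in $L^{4/3}$. Hence the viscous term also tends to zero. By the induction hypothesis and \eqref{null}, it equals
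\begin{multline*}
(\nu_n^j\nabla\bw^j,\nabla\bw^j)+\big(\nu_n^j\nabla\bu_{n+1}+(\nu_n^j-\nH)\gT\bu_n^\star,\nabla\bw^j\big)\\
+\big(\nu_n^j(\nabla\bz_{n+1}^j+\gT\bz_n^{j\star}),\nabla\bw^j\big)+o(1).
\end{multline*}
The second term pairs a strongly convergent sequence with a weakly null one, and the third tends to zero by hypothesis. Thus $\|\nabla\bw^j\|\to0$.
\end{proof}

\begin{theorem}[Exact growth factors]\label{th:exact}
Fix $\Omega$, $\tau$ and $N$. For each scheme, there are sequences of smooth viscosities satisfying \eqref{bounds}, and of smooth starting values tending to zero in $L^2$, such that, for $0\le n\le N$:
\begin{enumerate}
\item[(a)] $\|\nabla\bu_n^j\|\to\rho^n$ for the two first-order schemes;
\item[(b)] $\|\nabla\bu_n^j\|\to\big(q+\sqrt{q^2+q}\big)^n$ for BDF2, with viscosities independent of time.
\end{enumerate}
\end{theorem}
\begin{proof}
Use Lemmas~\ref{lem:cycle} and~\ref{lem:vortex} with $\eta=1/j$, in cubes contained in $\Omega$ whose sides tend to zero. The resulting fields tend to zero weakly in $V$, and $\mu^j\to0$ in measure. We apply Lemma~\ref{lem:super}(b) with $\bu_n=\bm0$ and $\nu_n=\bar\nu$, taking the starting values from $\bz_n^j$.

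(a) Let $\nu^j=\bar\nu(1+\mu^j\cos(\pi t/\tau))$ and $\bz_n^j=\rho^n\bv_n^j$. Since $\nabla\cdot\gT\bv_n^j=\bm0$,
\begin{equation}\label{residual}
\nabla\cdot[\nu_n^j(\nabla\bz_{n+1}^j+\gT\bz_n^j)]=\bar\nu\rho^n\,\nabla\cdot[\rho(1+\mu_n^j)\nabla\bv_{n+1}^j+\mu_n^j\gT\bv_n^j],
\end{equation}
which tends to zero in $H^{-1}$ by \eqref{cycle}.

(b) Let $\nu^j=\bar\nu(1+\mu^j)$ and $\bz_n^j=\zeta^n\bv^j$, where $\zeta=-q-\sqrt{q^2+q}$. Then $q(2\zeta-1)=-\zeta^2$, so $\bz_n^{j\star}=-\zeta^{n+1}\bv^j/q$. The residual is therefore
\[
\bar\nu\zeta^{n+1}q^{-1}\,\nabla\cdot[q(1+\mu^j)\nabla\bv^j-(\mu^j+q^2)\gT\bv^j],
\]
which also tends to zero in $H^{-1}$.
\end{proof}

The two factors are at least $1$ precisely when $\kappa\ge\kappa_*$ and $\kappa\ge2$, respectively. In case (a), inserting the sequence in \eqref{target} gives $M\ge\sum_{n=1}^N\rho^{2n}\ge N$, and BDF2 behaves in the same way. Hence no constant that is uniform in $\tau$ and $\nu$ exists at or above the thresholds.

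The viscosities just used depend on $\tau$. We next construct one problem that is unstable under refinement of the time step.

\begin{theorem}[Divergence for a fixed problem]\label{th:single}
Let $\kappa>3+2\sqrt2$, and fix $\Omega$, $T$, $\bx_*\in\Omega$ and either first-order scheme. There are $\bu_0\in V$ and $\nu:\bar Q\to[\nmin,\nmax]$, both smooth for $\bx\ne\bx_*$, such that the solution computed with $\tau=T/N$ and $\nu_n=\nu(\cdot,t_n)$ satisfies
\[
\|\nabla\bu_N\|\ge\frac{\rho^N}N\qquad\text{for every }N\ge1 .
\]
Moreover, $\|\nabla\bu_N\|^{1/N}\to\rho$ as $N\to\infty$.
\end{theorem}
\begin{proof}
Choose cubes $U_m\subset\Omega\setminus\{\bx_*\}$ with disjoint closures that converge to $\bx_*$. We construct $\mu^{(m)}$ and $\bv^{(m)}$ from Lemma~\ref{lem:cycle}, supported in $U_m$, and set
\[
\nu^{(m)}=\bar\nu\Big(1+\sum_{k=1}^m\mu^{(k)}\cos\frac{k\pi t}T\Big),\qquad\bu_0^{(m)}=\sum_{k=1}^m\frac2k\,\bv^{(k)} .
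\]
We require that these data give $\|\nabla\bu_N\|>\rho^N/N$ for each $N\le m$.

Suppose that this has been achieved for $m-1$; there is nothing to achieve for $m-1=0$. Take $\mu^j$ and $\bv_n^j$ from Lemma~\ref{lem:cycle}, with $\eta=1/j$, in shrinking cubes inside $U_m$. Try $\mu^{(m)}=\mu^j$ and $\bv^{(m)}=\bv_0^j$. For $N<m$, the strict inequalities persist for large $j$, by Lemma~\ref{lem:super}(a) and weak lower semicontinuity. For $N=m$, the viscosity on $U_m$ at time $t_n$ is $\bar\nu(1+(-1)^n\mu^j)$. By \eqref{residual}, Lemma~\ref{lem:super}(b) applies with $\bz_n^j=(2/m)\rho^n\bv_n^j$. It gives
\[
\|\nabla\bu_m^j\|^2\to\|\nabla\bu_m\|^2+\frac{4\rho^{2m}}{m^2},
\]
where $\bu_m$ is computed from the data of level $m-1$. Fixing $j$ large completes the induction.

Since the supports are disjoint, $\bu_0^{(m)}$ converges strongly in $V$ and $\nu^{(m)}$ converges pointwise. The limits have the stated bounds and regularity. For each $N$, Lemma~\ref{lem:super}(b) with $\bz_n^j=\bm0$ lets us pass to the limit in the inequality. The last claim follows from Theorems~\ref{th:rough}(b) and~\ref{th:frac}(a).
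\end{proof}

This also shows that $\kappa_*$ cannot be increased in Corollary~\ref{cor}(iii).

\subsection{Necessity of the exponential factor}
The preceding examples amplify the velocity gradient. We now show that the kinetic energy grows as well, for smooth viscosities with $\tau\|\nabla\nu\|_\infty^2/\nmin$ fixed. By Remark~\ref{rem:small}, a Lipschitz constant of order $\tau^{-1/2}$ is the smallest that allows growth.

\begin{theorem}[Growth of the kinetic energy]\label{th:kinetic}
Let $\kappa>3+2\sqrt2$ and $1<\sigma<\rho$. There are $\lambda,\tau_0>0$, depending only on $\Omega$, $\nmin$, $\nmax$ and $\sigma$, with the following property. For every $\tau\le\tau_0$, there is a smooth $2\tau$-periodic viscosity satisfying \eqref{bounds} and $\tau\|\nabla\nu\|_\infty^2=\lambda\nmin$ such that, for every even $N$, some $\bu_0\in V\setminus\{\bm0\}$ gives in \eqref{mono}
\[
\|\bu_N\|^2\ge\frac{\sigma^{2N}}{(1+\lambda)^2}\big(\|\bu_0\|^2+\tau\nmin\|\nabla\bu_0\|^2\big).
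\]
Since $T=N\tau$, the growth factor is $\sigma^{2N}=\exp(cT\|\nabla\nu\|_\infty^2/\nmin)$, with $c=2\ln\sigma/\lambda$.
\end{theorem}
\begin{proof}
Fix a cube $U$ with $\bar U\subset\Omega$, and put $s=\bar\nu\tau$. Let $U_r\subset U$ be a cube of side $r=\varepsilon\sqrt s$, with $\varepsilon\le1$. Take $\mu,\bv_0,\bv_1$ from Lemma~\ref{lem:cycle} on the unit cube, rescale them to $U_r$, and let $\nu=\bar\nu(1+\mu\cos(\pi t/\tau))$. We choose $\eta$ first, then $\varepsilon$, and finally $\tau_0$ so that $U_r$ fits in $U$. The constants $C$ depend only on $\Omega$ and $q$. Until Step 5 we omit convection.

\emph{Step 1: the two-step operator.} Let $V_\pm$ be $V$ with the product
\[
(\bv,\bw)_\pm=s^{-1}(\bv,\bw)+((1\pm\mu)\nabla\bv,\nabla\bw).
\]
Define $A,B:V_-\to V_+$ by $(A\bv,\bw)_+=s^{-1}(\bv,\bw)$ and $(B\bv,\bw)_+=(\mu\gT\bv,\nabla\bw)$. Then $\|B\|\le C$ and
\begin{equation}\label{A}
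\|A\bv\|_+\le s^{-1/2}\|\bv\|\le\|\bv\|_-,\qquad\|A^*\bv\|_-\le s^{-1/2}\|\bv\| .
\end{equation}
The linear scheme is $\bu_1=(A-B)\bu_0$ and $\bu_2=(A^*+B^*)\bu_1$. Hence $\bu_2=\mathcal T\bu_0$, where
\[
\mathcal T=-(H+S),\qquad H=B^*B-A^*A,\qquad S=A^*B-B^*A .
\]
The operator $H$ is self-adjoint on $V_-$, and $H\ge-1$.

\emph{Step 2: the top of the spectrum of $H$.} Let $m=(B\bv_0,\bv_1)_+$. Pair the fields in \eqref{cycle} for $n=0$ and $n=1$ with $\nabla\bv_1$ and $\nabla\bv_0$, respectively. Poincar\'e's inequality gives $s^{-1}\|\bv_i\|^2\le\varepsilon^2$, so
\[
-m=\rho\|\bv_1\|_+^2+O(\eta+\varepsilon^2)=\rho\|\bv_0\|_-^2+O(\eta+\varepsilon^2).
\]
Both squared norms lie in $[1-q,3]$. Using $\|B\bv_0\|_+\ge|m|/\|\bv_1\|_+$ and \eqref{A}, we obtain
\[
\frac{(H\bv_0,\bv_0)_-}{\|\bv_0\|_-^2}\ge\rho^2-C(\eta+\varepsilon^2).
\]
Fix $\eta$ so that this exceeds $\sigma_1^2:=(\sigma^2+\rho^2)/2$ for all small $\varepsilon$. The number $L_0=r\|\nabla\mu\|_\infty$ is now fixed, and it does not depend on $\varepsilon$ or $\tau$.

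\emph{Step 3: a uniform spectral gap.} Divide $U_r$ into $J^d$ equal cubes, where $J=\lceil L_0/(1-q)\rceil$. Suppose that $\bv\in V$ has zero mean on each of them. By \eqref{null} and Poincar\'e's inequality, for $\bw\in V$,
\[
|(B\bv,\bw)_+|=|(\gT\bw\nabla\mu,\bv)|\le\frac{L_0}r\,\|\nabla\bw\|\,\frac rJ\,\|\nabla\bv\|\le\|\bv\|_-\|\bw\|_+ .
\]
Thus $(H\bv,\bv)_-\le\|\bv\|_-^2$ on a subspace of codimension at most $k=dJ^d$. The spectrum of $H$ in $(1,\infty)$ therefore consists of at most $k$ eigenvalues, counted with multiplicity.

Divide $(\sigma^2,\sigma_1^2)$ into $k+1$ equal open intervals. One of them contains no spectrum; let $R$ be its midpoint. As $H\ge-1$, the circle $|\zeta|=R$ lies at distance at least
\[
\delta=\frac{\sigma_1^2-\sigma^2}{2k+2}
\]
from the spectrum of $H$. By Step 2, the spectral projection of $H$ for the exterior of this circle has finite, positive rank.

\emph{Step 4: the bound $\|S\|\le C\sqrt\varepsilon$.} Let $\by=B\bv$. By \eqref{A} and $\|S\|\le2\|A^*B\|$, it suffices to show that $s^{-1/2}\|\by\|\le C\sqrt\varepsilon\,\|\bv\|_-$. Let $\bz\in V$ solve
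\[
s^{-1}(\bz,\bw)+(\nabla\bz,\nabla\bw)=s^{-1}(\by,\bw)\qquad\text{for all }\bw\in V .
\]
Then $\|\bz\|\le\|\by\|$ and $\|\nabla\bz\|\le s^{-1/2}\|\by\|$. Moreover, $\bz$ solves the no-slip Stokes problem with force $(\by-\bz)/s$. Interior regularity for that problem bounds the $H^2(U)$ norm of the velocity by $C$ times the $L^2(\Omega)$ norm of the force \cite[Section~IV.4]{Galdi}. So $\|\bz\|_{H^2(U)}\le C\|\by\|/s$. The multiplicative trace inequality on the sections $x_1=\text{const}$ of $U$ gives
\[
\|\nabla\bz\|_{L^2(U_r)}^2\le Cr\|\nabla\bz\|\,\|\bz\|_{H^2(U)}\le C\varepsilon s^{-1}\|\by\|^2 .
\]
Taking $\bw=\by$, we find
\[
s^{-1}\|\by\|^2=(\by,\bz)_+-(\mu\nabla\by,\nabla\bz)=\big(\mu(\gT\bv-\nabla\by),\nabla\bz\big)\le C\|\bv\|_-\sqrt\varepsilon\,s^{-1/2}\|\by\| ,
\]
as required.

\emph{Step 5: conclusion.} Fix $\varepsilon$ so small that $\|S\|<\delta$. Then $\lambda=\bar\nu L_0^2/(\varepsilon^2\nmin)$ is independent of $\tau$. The circle $|\zeta|=R$ lies in the resolvent set of $H+tS$ for all $t\in[0,1]$. The Riesz projections for its exterior depend continuously on $t$, so their rank is constant \cite[Section~IV.3]{Kato}. Hence $\mathcal T\bv=\zeta\bv$ for some complex $\bv\ne\bm0$ and some $\zeta$ with $|\zeta|>\sigma^2$.

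Let $\mathcal E(\bv)=\|\bv\|^2+\tau\nmin\|\nabla\bv\|^2$. Inequality \eqref{onestep} also holds without convection. With $\ell_n=\nu_n$, $\theta_n=0$ and $\gamma=1$, it gives $\mathcal E(\bu_{n+1})\le(1+\lambda)\|\bu_n\|^2$. Applying this twice to the real and imaginary parts of $\bv$, we get $\mathcal E(\bv)\le\mathcal E(\mathcal T\bv)\le(1+\lambda)^2\|\bv\|^2$. Therefore
\[
\|\mathcal T^{N/2}\bv\|^2=|\zeta|^N\|\bv\|^2>\sigma^{2N}(1+\lambda)^{-2}\mathcal E(\bv).
\]
Both sides are sums of contributions from the real and imaginary parts. So one of these parts, say $\bm a$, satisfies the same strict inequality.

Finally, start the nonlinear scheme \eqref{mono} from $\bu_0=t\bm a$. By Theorem~\ref{th:rough}(b), the fields $\bu_n/t$, $n\le N$, are bounded in $V$. They solve the scheme with the convective term multiplied by $t$, so they converge to the linear solution as $t\to0$. The inequality thus holds for small $t>0$.
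\end{proof}

\section{Summary of theoretical results}\label{sec:summary}

Table~\ref{tab} lists the results for the class of all viscosities satisfying \eqref{bounds}. At the endpoint $\kappa=\kappa_*$, the first-order schemes still control the kinetic energy, by Theorems~\ref{th:rough}(b) and~\ref{th:frac}(a), but not the dissipation. For $\kappa>\kappa_*$, the monolithic scheme controls neither.

\begin{table}[ht]
\centering
\caption{Necessary and sufficient conditions for an energy and dissipation estimate that is uniform in $\tau$ and $\nu$.}\label{tab}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Scheme}&\textbf{Condition}&\textbf{Growth per step above threshold}\\
\hline
Monolithic, GL or SD&$\kappa<3+2\sqrt2$&exactly $\rho$\\
Fractional-step, $\ell_n=\nH$&$\kappa<3+2\sqrt2$&exactly $\rho$\\
Monolithic BDF2&$\kappa<2$&at least $q+\sqrt{q^2+q}$\\
\hline
\end{tabular}
\end{table}

\section{On the fully discrete problem}\label{sec:discrete}

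The proof of Theorem~\ref{th:frac} uses only a pointwise inequality, the test function $\bu_{n+1}$, and the orthogonality in \eqref{proj}. It therefore holds, with the same constants, for conforming finite elements with continuous pressures. It also covers the monolithic finite element scheme written with $\mathbf c$ and $b_n$, on setting $\hat\bu_n=\bu_n$ and $K_n=\|\bu_n\|^2$.

In particular, when $\kappa<\kappa_*$, the choice $\ell_n=\nH$ allows a discontinuous viscosity to be used directly, without the projection onto continuous functions employed in \cite{BCP}. This includes a viscosity computed from the discrete velocity gradient. The velocity matrix remains block-diagonal. The lower bounds of Section~\ref{sec:sharp} are semi-discrete and involve small spatial scales, which a given mesh need not resolve.

\section{Concluding remarks}\label{sec:end}

For rough viscosities, the stability of an explicit transposed gradient is decided by the viscosity contrast. The thresholds are $3+2\sqrt2$ at first order and $2$ for BDF2, in both two and three dimensions and on every bounded Lipschitz domain. Below them, the estimates need neither regularity nor Gronwall's lemma. Above the first-order threshold, the exponential factor in the monolithic estimate of \cite{BCP} is necessary, up to the constant in the exponent.

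The first-order counterexamples use prescribed viscosities that oscillate on the scale of the time step. They do not decide whether a particular rheological law, such as the Carreau model, is stable at higher contrast. Growth of the kinetic energy has been proved only for the monolithic first-order scheme, using small data. The thresholds for higher-order schemes and for second-order fractional-step schemes remain open.

\end{document}
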